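\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Neumann eigenvalue and convex boundary]{The first Neumann eigenvalue of manifolds with nonnegative Ricci curvature and strictly convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a compact manifold with nonnegative Ricci curvature whose boundary has principal curvatures at least $1$. We prove that for $n\geq64$ its first nonzero Neumann eigenvalue is at least that of the Euclidean unit ball minus $4n2^{-n/2}$. We also prove that the error term cannot be dropped: in every sufficiently high dimension the ball is not a minimizer, even locally. Thus the boundary analogue of Lichnerowicz's theorem is true to all orders in $1/n$ and false by an exponentially small amount.
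\end{abstract}
\maketitle

\section{Introduction}

Escobar \cite{E1} and C.~Y.~Xia \cite{X1} extended the theorem of Lichnerowicz and Obata to the first nonzero Neumann eigenvalue $\mu_1$ as follows.

\begin{theorem}[\cite{E1,X1}]
Let $(M^n,g)$ be a compact Riemannian manifold with nonempty convex boundary and $Ric\geq n-1$. Then $\mu_1(M)\geq n$, with equality only for the hemisphere.
\end{theorem}

All manifolds in this paper are smooth and connected. We write $\Sigma=\partial M$, let $\nu$ be the outer unit normal, and put $\Pi(X,Y)=\langle\nabla_X\nu,Y\rangle$.

Much recent work asks whether strict convexity of the boundary can replace positivity of the Ricci curvature. The hypotheses are then
\begin{equation}\label{H}
Ric\geq0\ \text{ on }M,\qquad \Pi\geq1\ \text{ on }\Sigma,
\end{equation}
and the model is the Euclidean unit ball $\mathbb B^n$. Under (\ref{H}) the ball minimizes the first eigenvalue of the boundary Laplacian \cite{X2}. In dimension three it also minimizes the normalized isoperimetric profile, by a theorem of C.~Xia and Zheng \cite{XZ}.

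Escobar \cite{E2} conjectured that the ball minimizes the first Steklov eigenvalue, and Wang \cite{W} conjectured a nonlinear Liouville theorem which implies this. Under nonnegative sectional curvature, the first conjecture was proved by C.~Xia and Xiong \cite{XX}, and part of the second by Guo, Hang and Wang \cite{GHW}. Both conjectures are now known to fail under (\ref{H}) for every $n\geq3$ \cite{SWW,GH,JS}. These results leave open the most direct counterpart of Theorem 1.

\begin{question}\label{Q}
Does (\ref{H}) imply $\mu_1(M)\geq\mu_1(\mathbb B^n)$?
\end{question}

We answer this question in high dimensions. The number $\mu_1(\mathbb B^n)$ lies between $n+1$ and $n+2$. Our first result is that the comparison holds up to an exponentially small error.

\begin{theorem}\label{T1}
Let $(M^n,g)$ be a compact Riemannian manifold with nonempty boundary satisfying (\ref{H}), and let $n\geq64$. Then
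\[
\mu_1(M)\geq\mu_1(\mathbb B^n)-4n\,2^{-n/2}.
\]
\end{theorem}

Nevertheless the answer to Question \ref{Q} is negative.

\begin{theorem}\label{T2}
There are constants $n_0$ and $C$ such that for every $n\geq n_0$ the closed ball $\overline{\mathbb B^n}$ carries smooth metrics $g$, arbitrarily $C^\infty$ close to the Euclidean one, with
\[
Ric>0,\qquad\Pi>1,\qquad\mu_1(g)<\mu_1(\mathbb B^n).
\]
It also carries a metric with $Ric>0$, $\Pi>1$ and $\mu_1(g)\leq\mu_1(\mathbb B^n)-e^{-Cn}$.
\end{theorem}

If $\Lambda_n$ denotes the infimum of $\mu_1$ under (\ref{H}), the two theorems give, for large $n$,
\[
e^{-Cn}\leq\mu_1(\mathbb B^n)-\Lambda_n\leq4n\,2^{-n/2}.
\]
So $\Lambda_n$ and $\mu_1(\mathbb B^n)$ are different numbers which agree to all orders in $1/n$.

The proof of Theorem \ref{T1} integrates the Bochner formula against a weight, in the tradition of \cite{R,QX,KM}. The idea of building the weight from the distance to the boundary comes from \cite{XX}; see also \cite{GHW}. Those papers need the Hessian comparison theorem, and hence a bound on sectional curvature. Here the integrand is instead written, along each normal geodesic, as a sum of squares and a derivative. Only volume comparison is then required.

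For Theorem \ref{T2} we perturb the model to first order, as in \cite{SWW,GH,LZ}. Our perturbation is not conformal, and it grows exponentially towards an axis of the ball. As $n\to\infty$ its Ricci condition becomes a parabolic inequality in two variables, for which we give an explicit solution. A related passage from a Ricci condition in high dimensions to a parabolic equation appears in \cite[section 6]{P}.

Section \ref{sec2} contains the integral inequality and the algebraic identities behind Theorem \ref{T1}, which is proved in Section \ref{sec3}. Section \ref{sec4} gives the construction for Theorem \ref{T2}. Some consequences and the remaining questions are collected in Section \ref{sec5}.

\section{Some identities along normal geodesics}\label{sec2}

From now on $m=n-1$ and $k=n-2$. In this section $(M^n,g)$ is compact with $Ric\geq0$ and $\Pi>1$. Let $\rho=d(\cdot,\Sigma)$ and
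\[
s=1-\rho,\qquad t=-\log s.
\]
We use the Heintze--Karcher comparison theorem \cite{HK} in the following form. We have $\min_M s>0$. Outside the cut locus, which is a null set, $M$ is foliated by the normal geodesics issuing from the points $p\in\Sigma$. The volume element is $s^mJ(p,s)\,ds\,dp$, where $J(p,1)=1$ and $J$ is positive and nondecreasing in $s$.

A dot denotes $s\frac{d}{ds}$ along a normal geodesic, taken covariantly on vector fields. If $K\leq0$ is a Lipschitz function on such a geodesic, whose cut point is at $s=s_0$, then integration by parts gives
\begin{equation}\label{ray}
\int_{s_0}^1s^{-2}(\dot K+kK)\,s^mJ\,ds=\int_{s_0}^1(s^kK)'J\,ds\geq K(1).
\end{equation}

Let $V$ be a positive, locally Lipschitz function on $(0,1]$ and put $W=s^2V$. We consider solutions of
\begin{equation}\label{eq}
\begin{array}{ccc}
\Delta u+V(s)u=0&\text{on}&M,\\
\frac{\partial u}{\partial\nu}=0&\text{on}&\Sigma.
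\end{array}
\end{equation}
By elliptic regularity $u$ lies in $W^{3,q}(M)$ for all finite $q$, and so in $C^2(M)$. We write $f=u|_\Sigma$, $u_s=\langle\nabla u,\nabla s\rangle$ and $Y=s(\nabla u-u_s\nabla s)$.

\begin{proposition}\label{P1}
For a solution of (\ref{eq}) we have
\[
\int_Ms^{-2}(L_1+L_2)+\int_\Sigma\Pi(\nabla f,\nabla f)\leq0,
\]
where
\begin{align*}
L_1&=2|\dot Y|^2-2\langle Y,\dot Y\rangle+(n-2W)|Y|^2,\\
L_2&=\ddot u^2+\frac{(\ddot u-\dot u+Wu)^2}{m}+(m-2W)\dot u^2-(n-W)Wu^2-2(\dot W-W)u\dot u.
\end{align*}
\end{proposition}

\begin{proof}
The Bochner formula gives, almost everywhere,
\[
\tfrac12\Delta|\nabla u|^2\geq|D^2u|^2-V|\nabla u|^2-V'uu_s.
\]
On $\Sigma$ we have $\frac12\partial_\nu|\nabla u|^2=-\Pi(\nabla f,\nabla f)$. We multiply by $s^2$, integrate by parts, and add the identity $\int_M\mathrm{div}((n-W)u\nabla u)=0$. The result is
\begin{align*}
0\geq\int_\Sigma\Pi(\nabla f,\nabla f)&+\int_Ms^2|D^2u|^2+2sD^2u(\nabla s,\nabla u)+(n-2W)|\nabla u|^2\\
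&-\int_M(n-W)Vu^2+(s^2V'+W')uu_s.
\end{align*}
Let $X=Y/s$ and $X'=\nabla_{\nabla s}X$. Since $\nabla s$ is parallel along normal geodesics, $\nabla_{\nabla s}\nabla u=u_{ss}\nabla s+X'$ with $X'\perp\nabla s$. Hence
\begin{align*}
D^2u(\nabla s,\nabla u)&=u_su_{ss}+\langle X,X'\rangle,\\
|D^2u|^2&\geq2|X'|^2+u_{ss}^2+\frac{(u_{ss}+Vu)^2}{m}.
\end{align*}
It remains to substitute $s^2X'=\dot Y-Y$, $su_s=\dot u$ and $s^2u_{ss}=\ddot u-\dot u$.
\end{proof}

\begin{proposition}\label{P2}
Suppose that $\alpha\in C^{1,1}_{\mathrm{loc}}((0,1])$ satisfies
\begin{equation}\label{ric}
W=m-k\alpha-\alpha^2-\dot\alpha.
\end{equation}
Put $\zeta=\dot u-\alpha u$ and $\eta=\dot\zeta+\alpha\zeta$. Then
\begin{align*}
L_1&=2|\dot Y-\alpha Y|^2+\dot K_1+kK_1,\\
L_2&=\eta^2+\frac{(\eta-\zeta)^2}{m}-(n+1-2m\alpha)\zeta^2+\dot K_2+kK_2,
\end{align*}
where $K_1=(2\alpha-1)|Y|^2$, $K_2=p_0u^2+2p_1u\zeta$ and
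\[
p_0=-\alpha\left[k(1-\alpha)+\alpha(1-2\alpha)-2\dot\alpha\right],\qquad p_1=1-\alpha+\alpha^2+\dot\alpha.
\]
\end{proposition}

\begin{proof}
The first identity follows from $n-2W-2\alpha^2=k(2\alpha-1)+2\dot\alpha$.

For the second, let $E=m-W=k\alpha+\alpha^2+\dot\alpha$. Then $p_0=\alpha(2E-k-m\alpha)$, $p_1=E-m\alpha+1$ and
\[
\dot u=\zeta+\alpha u,\qquad\ddot u=\eta+(E-k\alpha)u,\qquad\ddot u-\dot u+Wu=\eta-\zeta+m(1-\alpha)u.
\]
Expanding, we obtain
\begin{align*}
L_2&=\eta^2+\frac{(\eta-\zeta)^2}{m}+(2E-m)\zeta^2+2p_1u\eta\\
&\quad+2\left[k-k\alpha-E+2\alpha E+\dot E\right]u\zeta\\
&\quad+\left[2E^2-(k+2m\alpha-2\alpha^2)E+k^2\alpha^2+2\alpha\dot E\right]u^2,\\
\dot K_2+kK_2&=2p_1\zeta^2+2p_1u\eta+2\left[p_0+\dot p_1+kp_1\right]u\zeta+\left[\dot p_0+(k+2\alpha)p_0\right]u^2.
\end{align*}
Using $\dot\alpha=E-k\alpha-\alpha^2$, one sees that the coefficients of $u\zeta$ agree, and so do those of $u^2$. Finally $2E-m-2p_1=-(n+1-2m\alpha)$.
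\end{proof}

\section{The proof of Theorem \ref{T1}}\label{sec3}

We first recall the model. Let $\mu=\mu_1(\mathbb B^n)$. A corresponding eigenfunction is $y(|X|)X_1$, where
\begin{equation}\label{y}
y(s)=\mathrm{const}\cdot\sum_{j\geq0}\frac{(-\mu s^2/4)^j}{j!\,(\frac n2+1)\cdots(\frac n2+j)},\qquad y(1)=1.
\end{equation}
On $[0,1]$ the function $y$ is positive and decreasing, while $R=sy$ is increasing with $R'(1)=0$. Thus $\alpha_B=sR'/R$ takes values in $[0,1]$. It vanishes at $s=1$ and solves (\ref{ric}) with $W=\mu s^2$.

The function $v=X_1e^{-|X|^2/2}$ satisfies the Neumann condition and $\Delta v=-(n+2-|X|^2)v$. By Green's formula,
\[
\int_0^1(n+2-s^2-\mu)\,ye^{-s^2/2}s^{n+1}ds=0.
\]
As $ye^{-s^2/2}$ is decreasing, the mean of $s^2$ for the weight $ye^{-s^2/2}s^{n+1}$ is at most $\frac{n+2}{n+4}$. Therefore
\begin{equation}\label{mu}
n+1+\frac2{n+4}\leq\mu<n+2.
\end{equation}

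To apply (\ref{ray}) to $K_1$ we need $\alpha\leq\frac12$. This fails for $\alpha_B$, which tends to $1$ at the center. An exponentially small change of $\mu$ repairs it. In the rest of this section $n\geq64$, and we put $\delta=4n2^{-n/2}<\frac14$ and $\mu'=\mu-\delta$.

\begin{proposition}\label{P3}
There is a function $\alpha(t)\in C^{1,1}([0,\infty))$ with $\alpha(0)=0$ and $0\leq\alpha\leq\frac12$ such that
\begin{enumerate}
\item the function $V=W/s^2$ defined by (\ref{ric}) satisfies $V\geq\mu'$;
\item for $t>0$ we have $p_0<0$ and $p_1^2\leq P|p_0|$, where $P=10+1/t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma=\alpha_t=-\dot\alpha$, and solve
\[
\alpha_t=\mu'e^{-2t}-m+k\alpha+\alpha^2,\qquad\alpha(0)=0.
\]
By (\ref{mu}), $\frac74<\gamma(0)<3$. Let $[0,t_*)$ be the maximal interval on which the solution exists and $\gamma>0$. There $d=\alpha_B-\alpha$ satisfies $d(0)=0$ and $d_t=(k+\alpha+\alpha_B)d+\delta e^{-2t}$. Hence
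\[
1\geq d\geq\frac\delta n\,e^{kt}(1-e^{-nt}).
\]
The right hand side exceeds $1$ when $e^{2t}=2$, so $e^{2t_*}<2$. Since $0\leq\alpha\leq\alpha_B$ there is no blow up, and $\gamma(t_*)=0$. At $t_*$ the equation gives $k\alpha+\alpha^2<m-\frac n2=\frac k2$, so $\alpha(t_*)<\frac12$.

We extend $\alpha$ by the constant $\alpha(t_*)$ for $t\geq t_*$. Then $V=\mu'$ for $t\leq t_*$ and $V=\mu'e^{2(t-t_*)}$ afterwards. This proves (1).

On $[0,t_*]$ we have
\[
\gamma_t=(k+2\alpha)\gamma-2\mu'e^{-2t}.
\]
This is positive wherever $\gamma\geq3$. Since $\gamma(t_*)=0$, it follows that $\gamma<3$ throughout. Let $t'$ be the first time at which $\gamma=\frac12$. From $\gamma_t\geq-2(n+2)$ we get $t'\geq\frac1{2(n+1)}$. Wherever $\gamma\leq\frac12$ we have $\gamma_t\leq\frac{k+1}2-n=-\frac{n+1}2$, and so $t_*-t'\leq\frac1{n+1}\leq2t'$. Consequently
\[
\alpha\geq\frac t6\ \text{ on }[0,t_*],\qquad\alpha(t_*)\geq\frac1{4(n+1)}.
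\]
The formulas in Proposition \ref{P2} give $-p_0\geq k\alpha/2$ and $p_1=1-\alpha(1-\alpha)-\gamma$. For $t\leq t_*$ we obtain $P|p_0|\geq\frac k{12}\geq\frac{81}{16}\geq p_1^2$. For $t\geq t_*$ we obtain $P|p_0|\geq\frac{10k}{8(n+1)}\geq1\geq p_1^2$.
\end{proof}

\begin{proposition}\label{P4}
Let $V$ be as in Proposition \ref{P3}. If $Ric\geq0$ and $\Pi>1$, then (\ref{eq}) has only the zero solution.
\end{proposition}

\begin{proof}
Fix a normal geodesic. Since $\alpha\leq\frac12$ we have $K_1\leq0$, and $K_1=-|\nabla f|^2$ at $s=1$. By Proposition \ref{P3} the function $K=K_2-P\zeta^2$ is also nonpositive. The function $\zeta$ is $C^1$ and vanishes at $s=1$, so $K$ is Lipschitz and $K(1)=0$. Proposition \ref{P2} and $\dot P=t^{-2}$ give
\begin{align*}
L_2-\dot K-kK&\geq(\eta+P\zeta)^2+\left[\dot P+(k-2\alpha)P-P^2-n-1\right]\zeta^2\\
&\geq\left[\frac{k-21}t+9k-113\right]\zeta^2\geq\zeta^2.
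\end{align*}
We apply (\ref{ray}) to $K_1$ and $K$ and use Proposition \ref{P1}:
\[
\int_Ms^{-2}\zeta^2+\int_\Sigma\Pi(\nabla f,\nabla f)-|\nabla f|^2\leq0.
\]
Thus $f$ is locally constant and $\zeta=0$. The continuous function $u\exp(\int_0^t\alpha)$ is then constant along normal geodesics. It takes finitely many values, so it is constant on $M$. As $\int_MVu=0$, this constant is zero.
\end{proof}

Now let $(M,g)$ satisfy (\ref{H}). For $0<r<1$ the metric $r^2g$ has $Ric\geq0$ and $\Pi>1$. Let $\lambda(r)$ be the first nonzero Neumann eigenvalue of
\[
-\Delta_{r^2g}u=\lambda V(1-r\rho)u.
\]
It is continuous in $r$ and tends to infinity as $r\to0$. By Proposition \ref{P4} it is never equal to $1$. So $\lambda(r)>1$ for all $r<1$. Since $V\geq\mu'$, the min-max principle gives $r^{-2}\mu_1(M)\geq\mu'\lambda(r)>\mu'$. Theorem \ref{T1} follows on letting $r\to1$.

\section{Perturbation argument in high dimensions}\label{sec4}

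In this section $C$ denotes constants independent of $k$. We start with the limit problem, which does not involve the dimension. For functions $Q,G$ of $(x,U)\in\mathbb R\times(-\infty,1]$ put $F=G-Q$ and
\begin{align*}
\mathcal R&=\begin{pmatrix}Q_U+G_{xx}&G_x\\G_x&F\end{pmatrix},\\
\mathcal J&=\int_{\mathbb R}Q(x,\tfrac12)\,dx-\int_{-\infty}^{1/2}\!\int_{\mathbb R}e^{1-2U}\left[2Q+(1-x^2)F\right]dx\,dU.
\end{align*}
These will be the limits of the variations of the Ricci tensor and of the eigenvalue.

\begin{proposition}\label{P5}
Let $w=(1+x^2)^{-2}$. There are constants $\tau,\Lambda,c_0>0$ and smooth functions $Q,G$, even in $x$, vanishing for $U\leq\tau$ and with bounded derivatives of every order, which have the following properties. Here $\theta=e^{-\Lambda/(U-\tau)}$ and $\tau<U\leq1$.
\begin{enumerate}
\item $Q\geq0$, and $Q=0$ for $|x|\geq8$.
\item $\mathcal R\geq c_0\theta w\,\mathrm{diag}((1+x^2)^{-1},1)$.
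\item $|\partial_U^jQ|+|\partial_U^jG|+(1+|x|)|\partial_U^jG_x|\leq C\theta w(U-\tau)^{-2j}$ for $j=0,1,2$.
\item $\mathcal J<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first give a solution in the sense of measures. Let $L=2+5U$ and
\[
F_0(x)=\frac8{\pi^2}\cos^2\frac{\pi x}4\ \mathbf 1_{\{|x|<2\}},\qquad F_1=e^{-5(|x|-L)}\,\mathbf 1_{\{U>0,\ |x|>L\}}.
\]
With $\delta_0$ the Dirac mass, take
\[
Q=\mathbf 1_{\{U>0,\ |x|<L\}},\qquad F=F_0(x)\delta_0(U)+F_1.
\]
The singular parts of $Q_U$ and $G_{xx}$ on the lines $|x|=L$ cancel, so
\[
\mathcal R=\begin{pmatrix}\mathbf 1_{\{|x|<2\}}+F_0''&F_0'\\F_0'&F_0\end{pmatrix}\delta_0(U)+\begin{pmatrix}25&-5\,\mathrm{sgn}\,x\\-5\,\mathrm{sgn}\,x&1\end{pmatrix}F_1.
\]
Both matrices are nonnegative, because $(1+F_0'')F_0=(F_0')^2$ for $|x|<2$. Next,
\begin{gather*}
\int_0^2(1-x^2)F_0\,dx=\frac8{\pi^2}\left(\frac8{\pi^2}-\frac13\right),\\
\int_0^\infty\left[2Q+(1-x^2)F_1\right]dx=2L+\frac{1-L^2}5-\frac{2L}{25}-\frac2{125}=\frac{403}{125}+\frac{28}5U-5U^2
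\end{gather*}
for $U>0$. The integrals of $e^{1-2U}U^j$ over $[0,\frac12]$ for $j=0,1,2$ are $\frac{e-1}2$, $\frac{e-2}4$ and $\frac{2e-5}8$. Hence
\[
\frac{\mathcal J}2=\frac92-\frac{1762e-1287}{1000}-\frac{8e}{\pi^2}\left(\frac8{\pi^2}-\frac13\right)<4.5-3.502-1.051<0.
\]

Convolve $Q$ and $G$ with a smooth probability density which is even in $x$ and supported in $[-\tau,\tau]\times[2\tau,3\tau]$. This preserves $\mathcal R\geq0$, and for small $\tau$ it preserves $\mathcal J<0$. Fix such a $\tau<\frac1{10}$. The new functions vanish for $U\leq2\tau$, and all their derivatives are $O(e^{-5|x|})$. So they satisfy (1), (3) and (4), whatever $\Lambda$ is.

To obtain (2), take an even cutoff $0\leq\chi\leq1$ which equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. Consider the pair $Q=\theta w\chi/10$, $G=\theta w$, extended by zero for $U\leq\tau$. Let $S=\mathrm{diag}(\sqrt{1+x^2},1)$. Since $\theta'\geq\Lambda\theta$, this pair satisfies
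\[
\frac{S\mathcal RS}{\theta w}\geq\begin{pmatrix}\dfrac{\Lambda\chi}{10}+\dfrac{20x^2-4}{1+x^2}&\dfrac{-4x}{\sqrt{1+x^2}}\\[8pt]\dfrac{-4x}{\sqrt{1+x^2}}&\dfrac9{10}\end{pmatrix}.
\]
The matrix on the right is bounded and has determinant $\frac{9\Lambda\chi}{100}+\frac{2x^2-3.6}{1+x^2}$. For $\Lambda=100$ it is uniformly positive definite. Adding a small positive multiple of this pair to the previous one gives (1)--(4).
\end{proof}

Write points of $\mathbb R^n$ as $X=(z,r\omega)$ with $z\in\mathbb R$, $r\geq0$ and $\omega\in\mathbb S^k$. Given functions $a(z,r)$, $b(z,r)$, $c(r)$, and a function $\beta(z)$ on the unit sphere, consider
\begin{equation}\label{ge}
\begin{split}
g_\varepsilon&=(1+\varepsilon a)^2dz^2+(1+\varepsilon c)^2dr^2+(r+\varepsilon b)^2g_{\mathbb S^k},\\
M_\varepsilon&=\left\{\sigma\xi:\ \xi\in\mathbb S^{n-1},\ 0\leq\sigma\leq1+\varepsilon\beta(\xi)\right\}.
\end{split}
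\end{equation}
Let $u=y(|X|)z$, which is defined on all of $\mathbb R^n$ by (\ref{y}).

\begin{proposition}\label{P6}
Suppose that $g_\varepsilon$ is smooth and that $a=0$ on the unit sphere. In orthonormal frames, the derivative of the Ricci tensor at $\varepsilon=0$ has the components
\begin{gather*}
R_{zz}=-a_{rr}-\frac kr(a_r+b_{zz}),\quad R_{zr}=-\frac krb_{zr},\quad R_{rr}=-a_{rr}+\frac kr(c_r-b_{rr}),\\
R_\perp=\frac{c_r-a_r-b_{zz}-b_{rr}}r+\frac{2(k-1)(c-b_r)}{r^2},
\end{gather*}
where $R_\perp$ is its eigenvalue on $T\mathbb S^k$. The derivatives of the principal curvatures of $\partial M_\varepsilon$ along the meridian and along $\mathbb S^k$ are
\begin{align*}
\kappa_1&=-r^2\beta''+z\beta'-\beta+ra_r-z^2rc_r+(r^2-2z^2)c,\\
\kappa_2&=z\beta'-\beta+(z\partial_z+r\partial_r)\frac br-(1+z^2)c.
\end{align*}
The derivative $\mathcal E$ of the Rayleigh quotient of $u$ on $(M_\varepsilon,g_\varepsilon)$ is given by
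\begin{equation}\label{E}
\begin{split}
\mathcal E\int_{\mathbb B^n}u^2&=\int_{\mathbb B^n}\left(a+c+\frac{kb}r\right)(|\nabla u|^2-\mu u^2)-2au_z^2-2cu_r^2\\
&\quad+\int_{\mathbb S^{n-1}}\beta(|\nabla u|^2-\mu u^2).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The metric is a warped product over a surface, with warping function $\psi=r+\varepsilon b$. If $K$ is the Gaussian curvature of the base, the Ricci tensor is $Kg-kD^2\psi/\psi$ on the base and $-\Delta\psi/\psi+(k-1)(1-|\nabla\psi|^2)/\psi^2$ on the fiber. Linearizing, with $K=-\varepsilon a_{rr}+O(\varepsilon^2)$, gives the first formulas.

On the unit circle put $\nu=(z,r)$ and $T=(r,-z)$. The variation $h=2a\,dz^2+2c\,dr^2$ of the base metric changes the curvature of this circle by
\[
\tfrac12(\nabla_\nu h)(T,T)-(\nabla_Th)(T,\nu)+\tfrac12h(\nu,\nu)-h(T,T).
\]
Since $a=0$ on the circle, this equals $ra_r-z^2rc_r+(r^2-2z^2)c$. The other principal curvature is $\partial_\nu\log\psi$, and its variation gives the terms of $\kappa_2$ containing $b$ and $c$. The displacement $\beta$ changes the shape operator by $-(D^2_{\mathbb S^{n-1}}\beta+\beta)$. Finally, (\ref{E}) follows by differentiating the two integrals in the quotient.
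\end{proof}

All these expressions are linear in $(a,b,c,\beta)$. We add two perturbations of the form (\ref{ge}).

For the first, let $Q,G$ be given by Proposition \ref{P5}, and put
\[
x=\sqrt k\,z,\qquad U=\frac{r^2}2,\qquad D=r\partial_r=2U\partial_U.
\]
Let $\ell(z)$ be the restriction of $kr^{-1-k}Q$ to the unit sphere. We take $c=0$ and
\begin{equation}\label{first}
\begin{gathered}
a=k\int_r^{\sqrt{1-z^2}}\xi^{-k}Q(x,\xi^2/2)\,d\xi,\qquad b=-\frac1kr^{2-k}G,\\
\beta=-\int_0^1\max(|z|,\xi)\,\ell(\xi)\,d\xi.
\end{gathered}
\end{equation}
For large $k$ these functions are smooth, because $Q=0$ for $|z|\geq8/\sqrt k$. We have $\beta''=-\ell$ and $z\beta'-\beta=\int_{|z|}^1\xi\ell\,d\xi\geq0$. For $r^2\leq2\tau$ we have $a_r=b=0$, and the variation of the Ricci tensor vanishes. For $r^2>2\tau$, Proposition \ref{P6} gives
\begin{align*}
R_{zz}&=kr^{1-k}(Q_U+G_{xx}),\\
R_{zr}&=-k^{3/2}r^{-k}\left(1-\tfrac{2+D}k\right)G_x,\\
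R_{rr}&=k^2r^{-1-k}\left[\left(1-\tfrac{1+D}k\right)\left(1-\tfrac{2+D}k\right)G-\left(1-\tfrac Dk\right)Q\right],\\
|R_\perp|&\leq Ck^2(2\tau)^{-k/2}.
\end{align*}
On the sphere,
\[
\kappa_1=z\beta'-\beta\geq0,\qquad\kappa_2\geq r^{1-k}\left[G-\tfrac1k(G+xG_x+DG)\right].
\]

The second perturbation makes $R_\perp$ nonnegative and absorbs the errors near $U=\tau$. Fix a smooth nondecreasing function $\vartheta(r)\geq r$ which is a positive constant near $0$ and equals $r$ for $r^2\geq\tau$. Put $\varphi=k^{-2}\vartheta^{-k}$ and $I(r)=\int_r^1\xi\varphi(\xi)\,d\xi$, and take
\begin{equation}\label{second}
a=0,\qquad b=-\varphi(0)r,\qquad c=-\varphi,\qquad\beta=-I(\sqrt{1-z^2}).
\end{equation}
Near the axis $b/r=c$ is constant, so the metric is smooth there. Since $\beta'=-z\varphi$, Proposition \ref{P6} gives $R_{zz}=R_{zr}=0$ and
\begin{gather*}
R_{rr}=-\frac{k\varphi'}r,\qquad R_\perp=-\frac{\varphi'}r+\frac{2(k-1)(\varphi(0)-\varphi)}{r^2},\\
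\kappa_1=I+z^2\varphi,\qquad\kappa_2=I+\varphi.
\end{gather*}
All of these are nonnegative.

\begin{proposition}\label{P7}
For large $k$, the sum of (\ref{first}) and (\ref{second}) has nonnegative Ricci variation, $\kappa_1,\kappa_2\geq0$, and $\mathcal E\leq-k^2/C$.
\end{proposition}

\begin{proof}
The curvature conditions need to be checked only where $U>\tau$. There (\ref{second}) contributes at least $k^{-2}(2^{k/2}-1)(2\tau)^{-k/2}$ to $R_\perp$. This dominates the contribution of (\ref{first}).

For each fixed $C$ and all large $k$ we have
\begin{equation}\label{abs}
\frac{C\theta}{k(U-\tau)^4}\leq c_0\theta+k^{-2}.
\end{equation}
This is clear if $(U-\tau)^4\geq k^{-1/2}$. Otherwise the left hand side is $O(k^{-3})$, since $\theta=O((U-\tau)^{20})$.

Multiply the $(z,r)$ block of the Ricci variation on both sides by the matrix
\[
w^{-1/2}\,\mathrm{diag}\left(-\sqrt{1+x^2}\,k^{-1/2}r^{(k-1)/2},\ k^{-1}r^{(k+1)/2}\right).
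\]
The contribution of (\ref{second}) to $R_{rr}$ is $r^{-k-2}$, and $r,w\leq1$. By (2) and (3) of Proposition \ref{P5}, the resulting matrix is bounded below by
\[
\begin{pmatrix}c_0\theta&e_1\\e_1&c_0\theta+k^{-2}+e_2\end{pmatrix},\qquad|e_j|\leq\frac{C\theta}{k(U-\tau)^{2j}}.
\]
This is nonnegative, because (\ref{abs}) gives $|e_2|+e_1^2/(c_0\theta)\leq c_0\theta+k^{-2}$. Similarly, $G\geq F\geq c_0\theta w$ implies
\[
\kappa_2\geq r^{1-k}w\left[c_0\theta+k^{-2}-\frac{C\theta}{k(U-\tau)^2}\right]\geq0.
\]

We now compute the limit of $\sqrt k\,|\mathbb S^k|^{-1}$ times the right hand side of (\ref{E}). After division by $|\mathbb S^k|$, the volume and area elements are $r^kdz\,dr$ and $r^{k-1}dz$. By (\ref{y}) and (\ref{mu}), $\mu/k\to1$ and $y\to e^{(1-s^2)/2}$ in $C^1$ as a function of $s^2\in[0,1]$. So $|\nabla u|$ is uniformly bounded, $\mu u^2\leq Cx^2$, and for fixed $(x,U)$
\[
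|\nabla u|^2\to e^{1-2U},\qquad u_z^2\to e^{1-2U},\qquad\mu u^2\to x^2e^{1-2U}.
\]

For (\ref{second}), the term $kb/r$ is constant and contributes nothing, as $\int_{\mathbb B^n}|\nabla u|^2-\mu u^2=0$. Since $\varphi r^k\leq k^{-2}$ and $Ir^{k-1}\leq k^{-2}$, the remaining terms contribute $O(k^{-1/2})$.

For (\ref{first}) we have $\sqrt k\,r^kdz\,dr=r^{k-1}dx\,dU$ and $r^{k-1}\cdot kb/r=-G$. The function $r^{k-1}a$ is uniformly bounded, vanishes for $|x|\geq8$, and tends to $Q(x,U)$ for $0<U<\frac12$. As $(1+x^2)w$ is integrable, dominated convergence shows that the interior term tends to
\[
\int_0^{1/2}\!\int_{\mathbb R}e^{1-2U}\left[(Q-G)(1-x^2)-2Q\right]dx\,dU.
\]
On the sphere $r^{k-1}\to e^{-x^2/2}$ and $|\beta|\leq C(1+|x|)$. Moreover $\beta$ tends to a function $\beta_\infty(x)$ with $\beta_\infty''=-e^{x^2/2}Q(x,\frac12)$. Hence the boundary term tends to
\[
\int_{\mathbb R}\beta_\infty(1-x^2)e^{-x^2/2}dx=-\int_{\mathbb R}\beta_\infty''e^{-x^2/2}dx=\int_{\mathbb R}Q(x,\tfrac12)\,dx.
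\]
The total limit is $\mathcal J<0$. Since $\int_{\mathbb B^n}u^2\leq Ck^{-5/2}|\mathbb S^k|$, we get $\mathcal E\leq-k^2/C$.
\end{proof}

To make the curvature inequalities strict, multiply $g_\varepsilon$ by $(1-\varepsilon(2+|X|^2)/k)^2$. This adds $\frac{4(n-1)}kg_0$ to the variation of the Ricci tensor, $\frac1k$ to $\kappa_1$ and $\kappa_2$, and $O(k)$ to $\mathcal E$. The metric and the domain are invariant under $z\mapsto-z$. So $u$ has mean zero, and $\mu_1$ is at most its Rayleigh quotient.

Pull everything back to the unit ball by $X\mapsto(1+\varepsilon\tilde\beta(X))X$, where $\tilde\beta$ is the sum of $-I(r)$ and the function $\beta(z)$ of (\ref{first}). The tensors and functions defining this family have Cartesian derivatives up to order four bounded by $e^{Ck}$. For $0<\varepsilon\leq e^{-Ck}$, Taylor's formula therefore gives
\begin{gather*}
Ric\geq\varepsilon-e^{Ck}\varepsilon^2,\qquad\Pi\geq1+\frac\varepsilon k-e^{Ck}\varepsilon^2,\qquad\mu_1\leq\mu-\varepsilon+e^{Ck}\varepsilon^2.
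\end{gather*}
With a larger constant $C'$, every $0<\varepsilon\leq e^{-C'k}$ yields $Ric>0$, $\Pi>1$ and $\mu_1\leq\mu-\varepsilon/2$. Letting $\varepsilon\to0$ proves the first assertion of Theorem \ref{T2}, and taking $\varepsilon=e^{-C'k}$ proves the second.

\section{Further discussion}\label{sec5}

For $n\geq64$ we have $4n2^{-n/2}<\frac2{n+4}$. So Theorem \ref{T1} and (\ref{mu}) give a Poincar\'e inequality with an elementary constant.

\begin{corollary}
Let $(M^n,g)$ be as in Theorem \ref{T1}. For every $u\in H^1(M)$ with $\int_Mu=0$,
\[
(n+1)\int_Mu^2\leq\int_M|\nabla u|^2.
\]
\end{corollary}

Theorem 1 has a nonlinear form, due to Bidaut-V\'eron and V\'eron \cite{BVV} and Ilias \cite{I}. Under its hypotheses, for $1<q<\frac{n+2}{n-2}$ and $0<\lambda(q-1)\leq n$, every positive solution of
\begin{equation}\label{NL}
\begin{array}{ccc}
-\Delta u+\lambda u=u^q&\text{on}&M,\\
\frac{\partial u}{\partial\nu}=0&\text{on}&\Sigma
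\end{array}
\end{equation}
is constant. This is the result that motivated \cite{W,GHW}. Its analogue under (\ref{H}), with the threshold $\mu_1(\mathbb B^n)$, fails for every subcritical exponent.

\begin{corollary}
For $n\geq n_0$ there is a compact manifold $M^n$ with $Ric>0$ and $\Pi>1$, and a number $\mu_*<\mu_1(\mathbb B^n)$, such that (\ref{NL}) has a nonconstant positive solution whenever $1<q<\frac{n+2}{n-2}$ and $\lambda(q-1)>\mu_*$.
\end{corollary}

\begin{proof}
Take $M$ from Theorem \ref{T2} and $\mu_*=\mu_1(M)$. The quotient $\int_M(|\nabla u|^2+\lambda u^2)/\|u\|_{q+1}^2$ has a positive minimizer, and a multiple of it solves (\ref{NL}). The second variation of the quotient at a constant, in the direction of a first eigenfunction, has the sign of $\mu_*-\lambda(q-1)<0$. So the minimizer is not constant.
\end{proof}

\begin{remark}
There is no $1$-Lipschitz map from the Euclidean unit ball to a manifold of Theorem \ref{T2} which pushes normalized volume to normalized volume. Such a map would transfer the Poincar\'e inequality of the ball.
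\end{remark}

Several questions are not settled here. We have not computed $n_0$ or the exact value of $\Lambda_n$, and our arguments do not decide Question \ref{Q} in low dimensions. They also do not decide the isoperimetric comparison of \cite{XZ} for $n\geq4$, or Wang's conjecture \cite{W} that (\ref{H}) implies $|\Sigma|\leq|\mathbb S^{n-1}|$.

\end{document}
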